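# Smooth approximation on superreflexive sequence lattices stops at the second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2<p<q<\infty$. We prove that a Banach space with a $p$-convex and $q$-concave unconditional basis has an equivalent norm of class $C^2$. This order cannot be improved, however large $p$ is, and not even by passing to a subspace. Indeed, we construct such a space, with a symmetric basis, in which no infinite-dimensional subspace has a bump with locally Hölder second derivative. On the unit ball of each of these subspaces, no $C^3$ function approximates the norm better than a constant does.

## 0. Introduction and Notations

A *bump* on a Banach space $X$ is a nonzero real function with bounded support. If $X$ is separable, its Lipschitz functions are uniform limits of $C^k$ functions exactly when $X$ has a $C^k$ bump ([BF]). We determine here which values of $k$ are guaranteed by the convexity and concavity of an unconditional basis.

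Our starting point is the theorem of M. Cepedello Boiso [C₁]: a space is superreflexive if and only if its Lipschitz functions are limits, uniformly on bounded sets, of differences of convex functions bounded on bounded sets. His formulas lead to approximations with Hölder first derivative ([C₂]). For higher orders, [C₁] refers to partitions of unity, and these presuppose a smooth bump. It remains to know when the geometry of a superreflexive space provides one.

Up to a Lipschitz first derivative, the answer is given by linear invariants: martingale type in general ([P]), and convexity and concavity for lattices ([F]). Beyond that order, the classical examples suggest that a superreflexive $p$-convex lattice should have a $C^k$ norm for every integer $k<p$. This is the case for $L_r$ ([BF]), for Orlicz spaces ([MT]) and for $L_r(L_s)$ ([DGJ]). In the other direction, smooth bumps force upper estimates for disjoint sequences ([GJ]). We show that, for unconditional bases, this rule holds for $k=2$ and fails for every larger $k$.

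**Theorem 0.** *Let $2<p<q<\infty$.*

1. *Every Banach space with a $p$-convex and $q$-concave unconditional basis has an equivalent $C^2$ norm.*
2. *There is a Banach space $S$ with a $p$-convex and $q$-concave symmetric basis such that no closed infinite-dimensional subspace $Y$ of $S$ has a bump with locally Hölder second derivative. In particular, every $C^3$ function $g$ on such a $Y$ satisfies*
$$\sup_{y\in B_Y}\big|g(y)-\|y\|\big|\geq \tfrac12 .$$

The condition $p>2$ is needed in the first part, since $(\bigoplus\ell_4^n)_{\ell_2}$ has no twice Fréchet differentiable bump ([DGJ]).

The second part rests on two ideas. The first is to evaluate a lattice norm on exponentials. We construct finite-dimensional lattices for which the logarithm of the result behaves like a positive combination of $|u^+|^2$ and $|u^-|^2$ on a Euclidean space. A very smooth bump would regularize this function in a way forbidden by the symmetrization argument of Nemirovskii and Semenov [NS] and Wells [W].

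The second idea is to plant these lattices in every subspace by means of distortion, as Odell and Schlumprecht did for other purposes in [OS₁] and [OS₂]. We need asymptotic sets which are fixed before the space is, and Proposition 6 supplies them. For $\ell_2$ that proposition is a form of the distortion theorem of [OS₁]; see [M] for asymptotic $\ell_p$ lattices. The passage from unit vectors to probability measures comes from [OS₁], and the use of rapidly increasing averages from [Sc]. Our proof uses a random walk in place of Schlumprecht's space.

All spaces are real, derivatives are Fréchet derivatives, and $B_X$ is the closed unit ball of $X$. The elements of a space with a $1$-unconditional basis $(e_i)$ are identified with their sequences of coordinates. We call such a space a *$(p,q)$-lattice* if, for all $x,y$,
$$\big\|(|x|^p+|y|^p)^{1/p}\big\|^p\leq\|x\|^p+\|y\|^p,\qquad \big\|(|x|^q+|y|^q)^{1/q}\big\|^q\geq\|x\|^q+\|y\|^q .$$
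We use three facts from [LT, 1.d.8, 1.d.5, 1.f.1].

- A space with a $p$-convex and $q$-concave unconditional basis can be renormed as a $(p,q)$-lattice.
- A $(p,q)$-lattice is a $(p',q')$-lattice whenever $1\leq p'\leq p$ and $q'\geq q$.
- For $1<p\leq q<\infty$, a $(p,q)$-lattice is uniformly convex and uniformly smooth.

A *modulus* is a concave nondecreasing function $\sigma$ on $[0,\infty)$ with $\sigma(0)=\sigma(0+)=0$ and $\sigma(t)\geq t$ on $[0,1]$. The Euclidean norm of $u\in\mathbb R^n$ is $|u|$. Block subspaces are infinite-dimensional.

## 1. The positive results

**Theorem 1.** *Let $X$ be a $(p,q)$-lattice with $2<p\leq q<\infty$. Then $X$ has an equivalent norm which is of class $C^2$ on $X\setminus\{0\}$.*

*Proof of Theorem 1.* We use the infinite convolution of [FWZ], which in general gives only a second Gâteaux derivative. The lattice structure will make this derivative continuous.

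Normalize the basis. Let $E$ be the space of sequences $y$ with $|y|^{1/2}\in X$, normed by $\|y\|_E=\||y|^{1/2}\|^2$. It is a $(p/2,q/2)$-lattice. Since $p/2>1$, it is uniformly smooth, so its basis is shrinking and $\Phi=\|\cdot\|_E^{q/2}$ is of class $C^1$. The map $x\mapsto x^2$ is continuous from $X$ to $E$, because $\|x^2-y^2\|_E\leq\|x-y\|\,\|x+y\|$.

The two-point inequality $\frac12(|a+b|^q+|a-b|^q)\leq(a^2+(q-1)b^2)^{q/2}$ (see [LT, 1.e.14]) and $q$-concavity give
$$\tfrac12\big(\|x+h\|^q+\|x-h\|^q\big)\leq\Phi\big(x^2+(q-1)h^2\big).\tag{1}$$

Let $\xi_i$ be independent random variables with a common even $C^\infty$ density supported in $[-1,1]$. Put
$$\xi=\sum_{i\geq1}2^{-i-1}\xi_ie_i,\qquad G(x)=\mathbb E\|x+\xi\|^q .$$
The function $G$ is convex, even and $C^1$. By (1),
$$\limsup_{t\to0}\frac{G(x+th)+G(x-th)-2G(x)}{t^2}\leq\langle w(x),h^2\rangle,\tag{2}$$
where $w(x)=2(q-1)\,\mathbb E\,\Phi'((x+\xi)^2)$ defines a continuous map $w:X\to E^*$.

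Let $P_n$ be the basis projections of $X$. To differentiate $G$ in the direction $e_i$, we may differentiate the density of $\xi_i$. Hence $x\mapsto G'(x)e_i$ is $C^1$, and so is $P_n^*G':X\to X^*$.

**Claim 1.1.** *For every $x_0\in X$ and $\eta>0$ there are $n$ and an open ball $U$ centered at $x_0$ on which $(I-P_n)^*G'$ is $\eta$-Lipschitz.*

*Proof of Claim 1.1.* Let $C>\|w(x_0)\|$. Choose $n$ and $U$ so that, for $x\in U$, the functional $w(x)$ has norm at most $C$ on $E$, and at most $\eta^2/C$ on the sequences supported after $n$.

Fix $x,x+h\in U$ and $k\in\ker P_n$, and consider the convex function $(s,t)\mapsto G(x+sh+tk)$ near $[0,1]\times\{0\}$. By (2) and Schwarz's theorem on symmetric second derivatives, its two pure second derivatives, in the sense of distributions, are at most $C\|h\|^2$ and $\eta^2\|k\|^2/C$. After mollification its Hessian is positive semidefinite, so the mixed derivative has absolute value at most $\eta\|h\|\|k\|$. Integrating in $s$ and passing to the limit, we get $|\langle G'(x+h)-G'(x),k\rangle|\leq\eta\|h\|\|k\|$. ∎

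Let $A_n$ be the derivative of $P_n^*G'$. With $n$ and $U$ as in the claim, $\|A_m-A_n\|\leq\eta$ on $U$ for all $m\geq n$. Thus $A_m(x)$ converges in norm at every point to some $A(x)$, and $\|A-A_n\|\leq\eta$ on $U$. It follows that $A$ is continuous at $x_0$ and that
$$\|G'(x_0+h)-G'(x_0)-A(x_0)h\|\leq2\eta\|h\|+o(\|h\|).$$
So $G$ is $C^2$.

Finally, $\|x\|^q\leq G(x)\leq(\|x\|+\frac12)^q$, so $\{G\leq1\}$ is the unit ball of an equivalent norm. On its boundary $G'(x)x\geq1-G(0)>0$, and the implicit function theorem shows that this norm is $C^2$. ∎

On a separable space with a Lipschitz $C^k$ bump, real Lipschitz functions are uniform limits of Lipschitz $C^k$ functions ([HJ]). Since a superreflexive lattice is $q$-concave for some $q<\infty$ ([LT, 1.f.12]), we obtain the following.

**Corollary 2.** *Let $X$ be superreflexive, with an unconditional basis which is $p$-convex for some $p>2$. Then every Lipschitz function on $X$ is a uniform limit of Lipschitz $C^2$ functions.*

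## 2. The negative results

Our lattices will be built from sets of weights.

**Proposition 3.** *Let $1<p<q<\infty$ and $\theta=1-p/q$. Let $W$ be a pointwise bounded set of nonnegative sequences with no common zero. Suppose that every convex combination of two elements of $W$ is dominated by an element of $W$. Then the completion of the finitely supported sequences under the norm*
$$\|x\|=\sup_{w\in W}\Big(\sum_i|x_i|^pw_i^\theta\Big)^{1/p}$$
*is a $(p,q)$-lattice.*

*Proof of Proposition 3.* Only the $q$-concavity needs a proof. Given $x,y$ and $v,w\in W$, put $A^p=\sum|x_i|^pv_i^\theta$ and $B^p=\sum|y_i|^pw_i^\theta$. We may assume $A+B>0$. Let $\lambda=A^q/(A^q+B^q)$. By Hölder's inequality, coordinatewise,
$$|x|^p(\lambda v)^\theta+|y|^p((1-\lambda)w)^\theta\leq(|x|^q+|y|^q)^{p/q}(\lambda v+(1-\lambda)w)^\theta .$$
Summing, we get $(A^q+B^q)^{p/q}\leq\|(|x|^q+|y|^q)^{1/q}\|^p$. Now take the supremum over $v$ and $w$. ∎

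Give $\Omega_n=\{-1,1\}^n$ the uniform probability and the coordinatewise order. Let $V_n$ be the compact convex set of *nondecreasing* functions $v\geq0$ on $\Omega_n$ with $\mathbb Ev=1$. We denote by $M_n^{p,q}$ the space of real functions on $\Omega_n$ with the norm
$$\|f\|=\max_{v\in V_n}\big(\mathbb E\,|f|^pv^{1-p/q}\big)^{1/p}.$$
By Proposition 3 it is a $(p,q)$-lattice. A smooth space cannot contain good copies of these lattices.

**Theorem 4.** *Let $X$ be superreflexive, with a $C^2$ bump whose second derivative is locally uniformly continuous, and let $1<q_0<\infty$. There are a modulus $\sigma$ and a constant $C$ with the following property. If $1<p<q\leq q_0$ and $M_{3m}^{p,q}$ is $D$-isomorphic to a subspace of $X$, then*
$$q-p\leq CD^3\Big(\sigma(\delta)+\frac1{m\delta^2}\Big)\qquad(0<\delta\leq\tfrac13).\tag{3}$$
*If the second derivative of the bump is locally Hölder, one can take $\sigma(t)=t^\alpha$ for some $0<\alpha\leq1$.*

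*Proof of Theorem 4.* Here $C$ denotes various constants which depend only on $X$, the bump and $q_0$. We need two lemmas. The first is a variant of standard arguments (compare [FWZ] and [DGJ]).

**Lemma 4.1.** *There are a modulus $\sigma$ and a $C^2$ function $\Lambda$ on $X\setminus\{0\}$ such that*
$$\Lambda(e^sx)=\Lambda(x)+s\quad(s\in\mathbb R),\qquad 0\leq\Lambda(x)-\log\|x\|\leq C,$$
*and such that, on $\{\|x\|\geq1\}$, the derivatives $\Lambda'$ and $\Lambda''$ are bounded and $\|\Lambda''(x)-\Lambda''(y)\|\leq C\sigma(\|x-y\|)$. In the Hölder case $\sigma(t)=t^\alpha$.*

*Proof of Lemma 4.1.* Let $b$ be the bump. The function $b^{-2}:X\to[0,\infty]$ is proper, lower semicontinuous, and infinite outside a bounded set. As $X$ is reflexive, Stegall's variational principle [St] gives $x^*\in X^*$ such that $b^{-2}-x^*$ has a strong minimum at some point $x_0$.

Choose $r>0$ so that, on $x_0+2rB_X$, the function $|b|$ is bounded away from zero and $b''$ is uniformly continuous. On this convex set the modulus of continuity of $b''$ is at most $C\sigma$ for some modulus $\sigma$, which is a power in the Hölder case. Put
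$$g(h)=b^{-2}(x_0+h)-b^{-2}(x_0)-x^*(h),\qquad c=\inf_{\|h\|\geq r}g(h)>0 .$$
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,c/3]$ and to $0$ on $[c/2,\infty]$. Then $\beta(h)=\chi(g(2rh))$ equals $1$ near the origin and $0$ for $\|h\|\geq\frac12$. Its first two derivatives are bounded, and $\beta''$ has modulus of continuity at most $C\sigma$. Define
$$\Lambda(x)=\int_{\mathbb R}\big(\mathbf 1_{\{t\leq0\}}-\beta(e^tx)\big)\,dt .$$
A change of variable gives $\Lambda(e^sx)=\Lambda(x)+s$, and clearly $0\leq\Lambda\leq C$ on the unit sphere. The remaining assertions follow from the formula
$$\Lambda^{(j)}(x)=-\int_{-\infty}^0e^{jt}\beta^{(j)}(e^tx)\,dt\qquad(\|x\|\geq1,\ j=1,2).\quad∎$$

**Lemma 4.2.** *For $u\in\mathbb R^n$, let $f_u(\omega)=e^{\langle u,\omega\rangle}$. Then, in $M_n^{p,q}$,*
$$\log\|f_u\|=\psi(u):=\sum_{i=1}^n\varphi(u_i),\qquad\varphi(t)=\begin{cases}q^{-1}\log\cosh qt,&t\geq0,\\ p^{-1}\log\cosh pt,&t\leq0.\end{cases}$$

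*Proof of Lemma 4.2.* Write $\omega=(\omega',\omega'')$, where $\omega'$ collects the coordinates with $u_i\geq0$. Then $f_u=g(\omega')h(\omega'')$, with $g$ nondecreasing and $h$ nonincreasing. Harris's inequality [H] says that a nondecreasing and a nonincreasing function on a cube have nonpositive covariance. Together with Jensen's inequality it gives, for $v\in V_n$ and fixed $\omega'$,
$$\mathbb E''\big(h^pv^{1-p/q}\big)\leq(\mathbb E h^p)\,(\mathbb E''v)^{1-p/q}.$$
Hölder's inequality in $\omega'$ now yields $\|f_u\|\leq\|g\|_{L_q}\|h\|_{L_p}=e^{\psi(u)}$. Equality is attained for $v=g^q/\mathbb Eg^q\in V_n$. ∎

Let $n=3m$, and let $J:M_n^{p,q}\to X$ be linear with $\|f\|\leq\|Jf\|\leq D\|f\|$. Put $F(u)=\Lambda(Jf_u)$. The two lemmas give
$$\psi\leq F\leq\psi+C+\log D\quad\text{on }\mathbb R^n.\tag{4}$$
We claim that
$$\|F''(u+h)-F''(u)\|\leq CD^3\sigma(|h|)\qquad(u\in\mathbb R^n,\ |h|\leq1).\tag{5}$$

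Fix $u$ and set $T(h)=\exp\big(-\psi(u)-\langle\nabla\psi(u),h\rangle\big)f_{u+h}$. Since $\psi$ is convex with $q$-Lipschitz gradient,
$$1\leq\|T(h)\|\leq e^{q|h|^2/2}\qquad(h\in\mathbb R^n).$$
Write $l_k(\omega)=\langle k,\omega-\nabla\psi(u)\rangle$. As $|s|\leq\cosh s$, we have pointwise on $\Omega_n$
$$\big|T^{(j)}(h)(k_1,\dots,k_j)\big|=T(h)\,|l_{k_1}\cdots l_{k_j}|\leq2^{-j}\sum_{\pm}T(h\pm k_1\pm\dots\pm k_j).$$
Therefore $\|T^{(j)}(h)\|\leq e^{8q}$ for $|h|\leq1$ and $j\leq3$. The functions $h\mapsto F(u+h)$ and $h\mapsto\Lambda(JT(h))$ differ by an affine function, and $\|JT(h)\|\geq1$. So (5) follows from the chain rule and from $\sigma(\lambda t)\leq\lambda\sigma(t)$ for $\lambda\geq1$.

Averaging $F$ over the permutations of the coordinates preserves (4) and (5), so we may suppose that $F$ is symmetric. Split the coordinates into $m$ triples. Let $a_j$ be the vector equal to $(2\delta,-\delta,-\delta)$ on the $j$-th triple and to zero elsewhere. If $y$ vanishes on that triple, the three corresponding partial derivatives of $F$ at $y$ coincide, and so $F'(y)a_j=0$. By Taylor's formula and (5),
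$$|F(y+a_j)-F(y-a_j)|\leq CD^3\delta^2\sigma(\delta).$$
Let $a=a_1+\dots+a_m$. Changing the signs one triple at a time, we obtain
$$|F(a)-F(-a)|\leq CD^3m\delta^2\sigma(\delta).\tag{6}$$
On the other hand, $s^2/2-s^4/12\leq\log\cosh s\leq s^2/2$, whence
$$\psi(a)-\psi(-a)=m\big(\varphi(2\delta)+2\varphi(-\delta)-\varphi(-2\delta)-2\varphi(\delta)\big)\geq m\delta^2(q-p-2q^3\delta^2).\tag{7}$$
Since $\delta^2\leq\sigma(\delta)$, the inequalities (4), (6) and (7) give (3). ∎

**Example 5.** For $2<p<q<\infty$, the $(p,q)$-lattice $\big(\bigoplus_nM_n^{p,q}\big)_{\ell_p}$ has an equivalent $C^2$ norm, but no bump with locally uniformly continuous second derivative. Indeed, (3) fails with $D=1$ when $\delta$ is small and then $m$ is large.

This space still has smooth subspaces, since it contains $\ell_p$. To remove them we need a distortion result.

Let $\mathcal P$ be the set of finitely supported probability measures on $\mathbb N$. Let $y$ be a finitely supported unit vector in a $(p,q)$-lattice, $1<p<q<\infty$, and let $y^*$ be its norming functional. The formula $\mu_y(A)=y^*(y\mathbf 1_A)$ defines an element of $\mathcal P$, and
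$$\|y\mathbf 1_A\|^q\leq\mu_y(A)\leq\|y\mathbf 1_A\|.\tag{8}$$
For the left inequality, put $y_t=y-(1-t)y\mathbf 1_A$ with $0<t<1$. Then $q$-concavity gives
$$1\geq\|y_t\|^q+(1-t^q)\|y\mathbf 1_A\|^q\geq\big(1-(1-t)\mu_y(A)\big)^q+(1-t^q)\|y\mathbf 1_A\|^q,$$
and it suffices to compare first-order terms as $t\to1$. In particular, $y$ and $\mu_y$ have the same support.

**Proposition 6.** *Let $1<p<q<\infty$, $r\in\mathbb N$ and $0<\eta<1$. There are sets $\mathcal T_1,\dots,\mathcal T_r\subset\mathcal P$ such that:*

*(a) $\sum_i\min\{\mu(i),\nu(i)\}\leq\eta$ whenever $\mu\in\mathcal T_a$, $\nu\in\mathcal T_b$ and $a\neq b$;*

*(b) for each $a$, every block subspace of every $(p,q)$-lattice contains a finitely supported unit vector $y$ with $\mu_y\in\mathcal T_a$.*

*Proof of Proposition 6.* Put $\ell(t)=\log\log(e/t)$ for $0<t\leq1$. For $\mu\in\mathcal P$ and $i\in\operatorname{supp}\mu$, let
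$$d(s)=d_{\mu,i}(s)=\min\big\{s/2,\ \ell(\mu[s,i])\big\}\qquad(0\leq s\leq i),$$
where $\mu[s,i]$ is the mass of the integers between $s$ and $i$.

The *walk* of $\mu$ from $i$ has *positions* $s_0=i$ and $s_{t+1}=U_t\,d(s_t)$, where the $U_t$ are independent and uniform on $[0,1]$. Its *values* are the numbers $d(s_t)$, and each is at most half the preceding one. The walk *visits* a set if one of its values belongs to that set. When the starting point is not specified, it is chosen with law $\mu$. By the walk of a vector $y$ we mean that of $\mu_y$.

Since $\mu\{i:\mu[0,i]\leq\varepsilon\}\leq\varepsilon$, we have the following.

*Fact.* Outside a set of starting points of measure at most $\varepsilon$, every position $s_t\leq\min\operatorname{supp}\mu$ has value less than $\ell(\varepsilon)$.

**Claim 6.1.** *Let $A,K,b>0$. Two walks $(s_t)$ and $(s'_t)$ from the same point, with functions $d$ and $d'$, can be coupled so that, outside an event of probability at most $2K/A$,*
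$$s_t=s'_t,\quad d(s_t)\geq A,\quad|d(s_t)-d'(s_t)|\leq K\quad\Longrightarrow\quad s_{t+1}=s'_{t+1}$$
*for all $t$. Moreover, the probability that $d(s_t)\geq A$ and $s_{t+1}\leq b$ for some $t$ is at most $2b/A$.*

*Proof of Claim 6.1.* At each step use a maximal coupling of the two uniform laws. Given the past, the implication fails at time $t$ with probability at most $K/d(s_t)$, and $s_{t+1}\leq b$ has probability at most $b/d(s_t)$. Along every path, the sum of $1/d(s_t)$ over the values $d(s_t)\geq A$ is at most $2/A$. ∎

Call a block subspace $Y$ *$(u,\delta)$-lacunary* if for every $v>u$ it contains a finitely supported unit vector, supported in $(v,\infty)$, whose walk visits $[u,v]$ with probability at most $\delta$.

**Claim 6.2.** *For every $0<\delta<1$, each block subspace is $(u,\delta)$-lacunary for some $u>0$.*

*Proof of Claim 6.2.* Otherwise we find successive disjoint intervals $I_1<\dots<I_k$ in $[\ell(\delta/2),\infty)$, with $k>2/\delta$, and a unit vector supported after $I_k$ whose walk visits each $I_j$ with probability greater than $\delta$. After a value in one of these intervals, all positions lie to the left of the support. By the Fact, outside an event of probability at most $\delta/2$ the walk visits at most one $I_j$. Hence $k\delta/2\leq1$, a contradiction. ∎

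The number $u$ just obtained depends on the subspace. The next claim will remove this dependence. Put $L_N=\ell(1/N)$ and $K_N=L_N+\log q$.

**Claim 6.3.** *Given $0<\varepsilon<1$ and $N\geq2$, there is $\delta=\delta(\varepsilon,N,q)\in(0,1)$ with the following property. Every $(u,\delta)$-lacunary block subspace contains finitely supported unit vectors, with arbitrarily remote supports, whose walks visit $[L_N,u+K_N]$ and avoid $[\ell(\varepsilon),L_N)$ with probability at least $1-2\varepsilon$.*

*Proof of Claim 6.3.* Choose $\delta$ with $N\delta^{1/(2q)}+\delta^{1/2}+\delta\leq\varepsilon$. Start from any $b_1\geq\max\{2L_N,u+K_N\}$. For $k=1,\dots,N$, take $v_k>b_k$ with $2(K_N+b_k)/v_k\leq\delta$. Then take a finitely supported unit vector $y_k$ of the subspace, supported after $v_k$, whose walk visits $[u,v_k]$ with probability at most $\delta$. Set $b_{k+1}=\max\operatorname{supp}y_k$.

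Let $x=\sum a_ky_k$ maximize $\prod a_k$ under the conditions $a_k\geq0$ and $\|x\|\leq1$. By the Lagrange multiplier rule, $\mu_x(\operatorname{supp}y_k)=1/N$, so $1/N\leq a_k\leq1$. For $A\subset\operatorname{supp}y_k$, the inequalities (8) give
$$\big(\mu_{y_k}(A)/N\big)^q\leq\mu_x(A)\leq\mu_{y_k}(A)^{1/q}.\tag{9}$$
Fix $i\in\operatorname{supp}y_k$. Let $d$ and $d'$ be the functions which define the walks of $y_k$ and of $x$ from $i$. From (9) and $\mu_x(\operatorname{supp}y_k)=1/N$ we deduce
$$|d(s)-d'(s)|\leq K_N,\qquad d'(s)\geq L_N\qquad(b_k<s\leq i).\tag{10}$$

Apply Claim 6.1 with $A=v_k$, $K=K_N$ and $b=b_k$. Suppose that neither of its exceptional events occurs, and that the walk of $y_k$ avoids $[u,v_k]$. Let $T$ be the first time with $d(s_T)<u$. All earlier values exceed $v_k$, so by induction $s_t=s'_t>b_k$ for $t\leq T$. By (10), the values of the walk of $x$ up to time $T$ are at least $L_N$, and the last of them is at most $u+K_N$. Its later positions are therefore at most $b_1<\min\operatorname{supp}x$. By the Fact, its later values are less than $\ell(\varepsilon)$, except for a set of starting points of $\mu_x$-measure at most $\varepsilon$.

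It remains to add up the exceptions. Let $A_k$ be the set of points from which the walk of $y_k$ visits $[u,v_k]$ with probability greater than $\delta^{1/2}$. Then $\mu_{y_k}(A_k)\leq\delta^{1/2}$, so $\mu_x(A_k)\leq\delta^{1/(2q)}$ by (9). The total probability of failure is at most $\varepsilon+N\delta^{1/(2q)}+\delta^{1/2}+\delta\leq2\varepsilon$. ∎

Claims 6.2 and 6.3, with $N$ arbitrarily large, show that every block subspace is $(\ell(\varepsilon),2\varepsilon)$-lacunary for every $\varepsilon$. We may thus apply Claim 6.3 again, this time with $u=\ell(\delta/2)$, which depends neither on the lattice nor on the subspace.

Fix $\varepsilon=\eta/16$. For each $N\geq2$ we have found a number $H_N$ such that every block subspace contains a finitely supported unit vector $y$ for which $\mu=\mu_y$ satisfies
$$\mathbb P\big(\text{the walk of }\mu\text{ visits }[L_N,H_N]\text{ and avoids }[\ell(\varepsilon),L_N)\big)\geq1-\eta/8.\tag{11}$$
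Put $R=4/\eta$ and $K=\log R$. Choose $N_1<\dots<N_r$ with
$$L_{N_1}\geq\max\{\ell(\varepsilon)+K,\ 16K/\eta\},\qquad L_{N_{a+1}}>H_{N_a}+K.$$
Let $\mathcal T_a$ be the set of all $\mu\in\mathcal P$ which satisfy (11) with $N=N_a$. Then (b) holds.

To prove (a), note first that for all $\mu,\nu\in\mathcal P$,
$$\mu\{i:\nu[s,i]>R\,\mu[s,i]\text{ for some }s\leq i\}\leq1/R.\tag{12}$$
Indeed, working from right to left, we can cover the points of this set in $\operatorname{supp}\mu$ by disjoint intervals $I$ with $\mu(I)<\nu(I)/R$.

Now let $\mu\in\mathcal T_a$ and $\nu\in\mathcal T_b$ with $a<b$, and suppose that $\lambda=\min\{\mu,\nu\}$ has mass greater than $\eta$. Let $G$ be the set of $i\in\operatorname{supp}\lambda$ such that $1/R\leq\mu[s,i]/\nu[s,i]\leq R$ for all $s\leq i$. By (12), used twice, $\lambda(G)>\eta/2$.

For $i\in G$ we have $|d_{\mu,i}-d_{\nu,i}|\leq K$. Couple the two walks from $i$ by Claim 6.1 with $A=L_{N_a}$. Outside an event of probability at most $\eta/8$, if the walk of $\mu$ visits $[L_{N_a},H_{N_a}]$, then the walk of $\nu$ visits $[\ell(\varepsilon),L_{N_b})$. Summing over $G$ with the weights $\lambda(i)$, and using (11) for both measures, we get
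$$\eta/8\geq\lambda(G)-\eta/8-\eta/8>\eta/4,$$
which is absurd. ∎

**Theorem 7.** *For $2<p<q<\infty$ there is an infinite-dimensional $(p,q)$-lattice $Z$ in which no closed infinite-dimensional subspace has a bump with locally Hölder second derivative.*

*Proof of Theorem 7.* Decreasing $q$, we may assume that $\theta=1-p/q\leq\frac12$. Define
$$t_1=2,\qquad n_k=3\cdot8^{t_k},\qquad t_{k+1}=2^{n_k},\qquad\varepsilon_k=1/t_k .$$
Then $\sum_k\varepsilon_k\leq1$ and $\sum_{j>k}\varepsilon_j\leq1/n_k$.

For each $k$, let $(\mathcal T_\omega^k)_{\omega\in\Omega_{n_k}}$ be given by Proposition 6 with $\eta=2^{-2n_k-1}$. By the Cauchy–Schwarz inequality, measures $\mu,\nu$ from two different sets of this family satisfy, in $\ell_2$,
$$\langle\sqrt\mu,\sqrt\nu\rangle\leq\sqrt{2\eta}=2^{-n_k}.\tag{13}$$
Let $W_k$ be the closed convex hull in $\ell_2$ of the positive part of $B_{\ell_2}$ and of all the vectors
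$$\sum_{\omega\in\Omega_{n_k}}v(\omega)\sqrt{\nu_\omega},\qquad v\in V_{n_k},\quad\nu_\omega\in\mathcal T^k_\omega,\quad\operatorname{supp}\nu_\omega\subset(k,\infty).\tag{14}$$
The set $W_k$ is weakly compact and contained in $t_{k+1}B_{\ell_2}$. The first $k$ coordinates of its elements are at most $1$.

We now form an infinite Calderón product (cf. [Ca]): let $W$ consist of the sequences $\prod_kw_k^{\varepsilon_k}$ with $w_k\in W_k$. At each coordinate the partial products eventually decrease. Hence the product converges, is bounded, and is upper semicontinuous on the compact set $\prod_kW_k$. It is also concave there, because $\sum\varepsilon_k\leq1$. The unit vectors belong to $W$. So Proposition 3 defines a $(p,q)$-lattice $Z$, and the supremum defining its norm is attained for finitely supported vectors.

The main property of $Z$ is the following; we postpone its proof.

**Claim 7.1.** *For each $k\geq2$ there are $p\leq p_k<q_k\leq q$ with $q_k-p_k\geq\theta/t_k$ such that every block subspace of $Z$ contains a $3t_k$-isomorphic copy of $M_{n_k}^{p_k,q_k}$.*

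Every closed infinite-dimensional subspace of $Z$ contains an isomorphic copy of a block subspace. Bumps pass to subspaces, by translation and restriction. So if the theorem were false, some block subspace would have a bump with locally Hölder second derivative. Apply Theorem 4 to that subspace with $q_0=q$, $m=8^{t_k}$, $D=3t_k$ and $\delta=2^{-t_k}$. We obtain
$$\theta/t_k\leq27\,C\,t_k^3\big(2^{-\alpha t_k}+2^{-t_k}\big)\qquad(k\geq2),$$
which is impossible for large $k$. ∎

*Proof of Claim 7.1.* We begin with two estimates for a finitely supported unit vector $z\in Z$. Let its norm be attained at $\bar w=\prod\bar w_j^{\varepsilon_j}$. The sequence $\operatorname{sign}(z)|z|^{p-1}\bar w^\theta$ is a norming functional of $z$, so $\mu:=\mu_z=|z|^p\bar w^\theta$. For $w=\prod w_j^{\varepsilon_j}\in W$ we therefore have
$$\sum_i|z_i|^pw(i)^\theta=\int\prod_j(w_j/\bar w_j)^{\theta\varepsilon_j}\,d\mu.\tag{15}$$
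Moving one factor $\bar w_j$ towards $g\in W_j$ cannot increase this quantity. Differentiating, we find that $\int g/\bar w_j\,d\mu\leq1$.

Suppose that $g\in W_j$ is positive on $\operatorname{supp}\mu$. Since $2\theta\leq1$, the inequalities of Jensen and Cauchy–Schwarz give
$$\int(w_j/\bar w_j)^\theta d\mu\leq\Big(\int(w_j/\bar w_j)^{1/2}d\mu\Big)^{2\theta}\leq\Big(\int w_j/g\,d\mu\Big)^\theta .$$
Taking $g=\bar w_j$ shows that the left side is also at most $1$. Hence, by (15) and Hölder's inequality, any $g_j\in W_j$ which are positive on $\operatorname{supp}\mu$ satisfy
$$\sum_i|z_i|^pw(i)^\theta\leq\prod_{j\leq k}\Big(\int w_j/g_j\,d\mu\Big)^{\theta\varepsilon_j}.\tag{16}$$

For the second estimate, suppose that on $\operatorname{supp}\mu$ we have $w_j=c_j\sqrt\mu$ for $j\leq k$, and $w_j\geq2^{-n_k}\bar w_j$ for $j>k$. The factors with $j>k$ in (15) then have product at least $\frac12$. Also, $\int\log(\bar w_j/\sqrt\mu)\,d\mu\leq\log\langle\bar w_j,\sqrt\mu\rangle$. So Jensen's inequality for the exponential gives
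$$\sum_i|z_i|^pw(i)^\theta\geq\frac12\prod_{j\leq k}\Big(\frac{c_j}{\langle\bar w_j,\sqrt\mu\rangle}\Big)^{\theta\varepsilon_j}.\tag{17}$$

Now write $n=n_k$ and $\kappa=\sum_{j<k}\varepsilon_j$. By Proposition 6, the given block subspace contains disjoint, finitely supported unit vectors $z_\omega$ ($\omega\in\Omega_n$), supported after $k$, with $\mu_\omega:=\mu_{z_\omega}\in\mathcal T_\omega^k$. The vectors $\sqrt{\mu_\omega}$ are orthonormal in $\ell_2$. Moreover,
$$\text{for each }g\in W_k\text{ there is }v\in V_n\text{ such that }\langle g,\sqrt{\mu_\omega}\rangle\leq2v(\omega)\text{ for all }\omega.\tag{18}$$
Indeed, the vectors $g$ with this property form a closed convex set. For $g\in B_{\ell_2}$ the constant function $1$ works. For a vector of the form (14), the function $(v+1)/2$ works, by (13).

Let $\hat v(\omega)=\max_{v\in V_n}v(\omega)$. For $f:\Omega_n\to\mathbb R$, put
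$$Jf=\sum_\omega f(\omega)\,\hat v(\omega)^{\theta\varepsilon_k/p}z_\omega,\qquad Q(f)=\max_{b,v}\sum_\omega|f(\omega)|^p\,b(\omega)^{\theta\kappa}\,v(\omega)^{\theta\varepsilon_k},$$
where the maximum is taken over $v\in V_n$ and over $b\geq0$ with $\sum b(\omega)^2\leq1$. We shall prove that
$$\frac{Q(f)}{4t_k}\leq\|Jf\|^p\leq2t_k\,Q(f).\tag{19}$$

*The upper bound.* Take $w=\prod w_j^{\varepsilon_j}\in W$, and let $v$ correspond to $w_k$ as in (18). Apply (16) to $z_\omega$. For $j<k$ take $g_j=\sqrt{\mu_\omega}$. For $g_k$ take a vector (14) which equals $\hat v(\omega)\sqrt{\mu_\omega}$ on $\operatorname{supp}\mu_\omega$. This gives
$$\sum_i|z_\omega(i)|^pw(i)^\theta\leq b(\omega)^{\theta\kappa}\Big(\frac{2v(\omega)}{\hat v(\omega)}\Big)^{\theta\varepsilon_k},\qquad b(\omega):=\prod_{j<k}\langle w_j,\sqrt{\mu_\omega}\rangle^{\varepsilon_j/\kappa}.$$
Since $\|w_j\|_2\leq t_k$ for $j<k$, the inequalities of Bessel and Hölder give $\sum b(\omega)^2\leq t_k^2$. The upper bound follows by summing over $\omega$.

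*The lower bound.* Let $b$ and $v$ be admissible in the definition of $Q$. Let $(\bar w_{\omega,j})_j$ be the factors of a weight at which $z_\omega$ attains its norm. Define $w_j\in W_j$ by
$$w_j=\sum_\omega b(\omega)\sqrt{\mu_\omega}\ \ (j<k),\qquad w_k=\sum_\omega v(\omega)\sqrt{\mu_\omega},\qquad w_j=2^{-n}\sum_\omega\bar w_{\omega,j}\ \ (j>k).$$
We have $\langle\bar w_{\omega,j},\sqrt{\mu_\omega}\rangle\leq t_k$ for $j<k$, and $\langle\bar w_{\omega,k},\sqrt{\mu_\omega}\rangle\leq2\hat v(\omega)$ by (18). So (17) yields
$$\sum_i|z_\omega(i)|^pw(i)^\theta\geq\frac1{4t_k}\,b(\omega)^{\theta\kappa}\Big(\frac{v(\omega)}{\hat v(\omega)}\Big)^{\theta\varepsilon_k},$$
and (19) is proved.

Finally, define
$$\frac1{p_k}=\frac{1-\theta\kappa/2}{p},\qquad\frac1{q_k}=\frac1{p_k}-\frac{\theta\varepsilon_k}p .$$
Then $p\leq p_k<q_k\leq q$ and $q_k-p_k\geq\theta\varepsilon_k$. Computing the maximum over $b$ by Hölder's inequality, we see that $Q(f)^{1/p}$ is $2^{n/p_k}$ times the norm of $f$ in $M_n^{p_k,q_k}$. By (19), the distortion of $J$ is at most $(8t_k^2)^{1/p}\leq3t_k$. ∎

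The symmetrization method of Figiel and Johnson [FJ] now gives the second part of Theorem 0. The first part is Theorem 1.

**Corollary 8.** *For $2<p<q<\infty$ there is a $(p,q)$-lattice $S$ with a symmetric basis in which no closed infinite-dimensional subspace $Y$ has a bump with locally Hölder second derivative. Every function $g$ on such a $Y$ with locally Hölder second derivative satisfies $\sup_{B_Y}|g-\|\cdot\||\geq\frac12$.*

*Proof of Corollary 8.* Let $M(t)=t^q$ on $[0,1]$ and $M(t)=1+\frac qp(t^p-1)$ on $[1,\infty)$. Put $\gamma=\frac12(\frac1p-\frac1q)$ and $\frac1r=\frac1p-\gamma$. For a finitely supported sequence $a$, define
$$|a|_k=\inf\Big\{\lambda>0:\sum_iM\big(2^{k/r}|a_i|/\lambda\big)\leq2^k\Big\}.$$
Since $M(t^{1/p})$ is convex and $M(t^{1/q})$ is concave, these symmetric norms satisfy the two inequalities of a $(p,q)$-lattice. From $M(t)\leq\min\{t^q,\frac qpt^p\}$ we get
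$$|a|_k\leq2^{k\gamma}\|a\|_q,\qquad|a|_k\leq(q/p)^{1/p}\,2^{-k\gamma}\|a\|_p.\tag{20}$$
Let $(x_k)$ be the normalized basis of $Z$. Let $S$ be the completion of the finitely supported sequences under the norm $\|a\|=\|\sum_k|a|_kx_k\|_Z$, which is finite by (20). Then $S$ is a $(p,q)$-lattice with a symmetric basis.

By Theorem 7, it suffices to find a copy of a block subspace of $Z$ in each block subspace of $S$. A sum of $n$ disjoint unit vectors of $S$ has norm at least $n^{1/q}$. So a block subspace contains normalized blocks $a$ with arbitrarily remote support and arbitrarily small $\|a\|_\infty$. If $\|a\|_\infty\leq2^{-j/r}$, then $|a|_j\leq1$ implies $\|a\|_q\leq2^{-j\gamma}$. By (20), any finite number of the quantities $|a|_k$ can thus be made arbitrarily small.

We can therefore choose successive normalized blocks $a^n$ in the subspace, and successive finite intervals $I_n$, such that $\|\sum_{k\notin I_n}|a^n|_kx_k\|_Z\leq2^{-n-2}$. Put $z_n=\sum_{k\in I_n}|a^n|_kx_k$. Then $\|z_n\|_Z\geq\frac34$ and
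$$\Big\|\sum c_nz_n\Big\|_Z\leq\Big\|\sum c_na^n\Big\|\leq\Big\|\sum c_nz_n\Big\|_Z+\tfrac14\max_n|c_n|,$$
so the two sequences are equivalent.

For the last assertion, suppose that $|g-\|\cdot\||\leq c<\frac12$ on $B_Y$. Then $g(0)<\frac12$, while $g(y)>\frac12$ for $\frac12+c<\|y\|\leq1$. Take a smooth function $\chi$ which vanishes on $[\frac12,\infty)$ and has $\chi(g(0))=1$. The function equal to $\chi\circ g$ on $B_Y$ and to zero elsewhere is a bump of the excluded kind. ∎

*Remark.* Two questions are not settled by these proofs. We do not know whether Theorem 1 holds for separable nonatomic lattices. Nor do we know whether "locally Hölder" can be replaced by "locally uniformly continuous" in Theorem 7, as it can in Example 5.

## References

[BF] R. Bonic, J. Frampton, *Smooth functions on Banach manifolds*, J. Math. Mech. **15** (1966), 877–898.

[Ca] A. P. Calderón, *Intermediate spaces and interpolation, the complex method*, Studia Math. **24** (1964), 113–190.

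[C₁] M. Cepedello Boiso, *Approximation of Lipschitz functions by Δ-convex functions in Banach spaces*, Israel J. Math. **106** (1998), 269–284.

[C₂] M. Cepedello Boiso, *On regularization in superreflexive Banach spaces by infimal convolution formulas*, Studia Math. **129** (1998), 265–284.

[DGJ] R. Deville, R. Gonzalo, J. A. Jaramillo, *Renormings of $L^p(L^q)$*, Math. Proc. Cambridge Philos. Soc. **126** (1999), 155–169.

[FWZ] M. Fabian, J. H. M. Whitfield, V. Zizler, *Norms with locally Lipschitzian derivatives*, Israel J. Math. **44** (1983), 263–276.

[F] T. Figiel, *On the moduli of convexity and smoothness*, Studia Math. **56** (1976), 121–155.

[FJ] T. Figiel, W. B. Johnson, *A uniformly convex Banach space which contains no $\ell_p$*, Compositio Math. **29** (1974), 179–190.

[GJ] R. Gonzalo, J. A. Jaramillo, *Estimates of disjoint sequences in Banach lattices and r.i. function spaces*, arXiv:math/0404526.

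[HJ] P. Hájek, M. Johanis, *Smooth approximations*, J. Funct. Anal. **259** (2010), 561–582.

[H] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. **56** (1960), 13–20.

[LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, Berlin, 1979.

[MT] R. P. Maleev, S. L. Troyanski, *Smooth norms in Orlicz spaces*, Canad. Math. Bull. **34** (1991), 74–82.

[M] B. Maurey, *A remark about distortion*, Oper. Theory Adv. Appl. **77** (1995), 131–142.

[NS] A. S. Nemirovskii, S. M. Semenov, *On polynomial approximation of functions on Hilbert space*, Mat. Sb. **92 (134)** (1973), 257–281.

[OS₁] E. Odell, T. Schlumprecht, *The distortion problem*, Acta Math. **173** (1994), 259–281.

[OS₂] E. Odell, T. Schlumprecht, *On the richness of the set of p's in Krivine's theorem*, Oper. Theory Adv. Appl. **77** (1995), 177–198.

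[P] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. **20** (1975), 326–350.

[Sc] T. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. **76** (1991), 81–95.

[St] C. Stegall, *Optimization of functions on certain subsets of Banach spaces*, Math. Ann. **236** (1978), 171–176.

[W] J. C. Wells, *Differentiable functions on Banach spaces with Lipschitz derivatives*, J. Differential Geom. **8** (1973), 135–152.
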